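# Ranking Experiments in Agency Problems via One Zonoid Inclusion: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen (2026) shows that the linear-Blackwell (LB) order ranks experiments in moral hazard problems, both by the actions they implement and by the cost of implementing them. We give a short proof of this theorem in full generality. Once a threshold is appended to the signal, the agent's utility and the principal's convex cost are both linear in the subgraph of the incentive scheme, so one inclusion of zonoids controls both. The proof needs no Lagrangian, convex conjugate, likelihood ratio, or discretization. The same device proves Chen's theorems on screening and on quasi-concave decision problems.

---

The value of a signal depends on the use to which it is put. Let $\Theta=\{\theta_0,\ldots,\theta_n\}$ be a set of states, and let two experiments $F$ and $G$ produce signals $X$ and $Y$ whose distributions depend on the state. Blackwell (1953) ranks $F$ above $G$ when it serves every decision-maker at least as well. Chen (2026) studies the weaker *linear-Blackwell (LB) order*, which asks only that every linear function of the posterior be more dispersed under $F$. Equivalently, every $[0,1]$-valued function of $Y$ can be matched, in expectation and state by state, by a $[0,1]$-valued function of $X$.

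In an agency problem, this matching settles the question of incentives. If a scheme $w$ specifies the agent's utility from payment, any scheme with the same statewise expectations induces the same behavior. The difficulty is cost. The principal bears $\gamma(w)$ for a convex function $\gamma$, and a matching scheme may be more expensive than the original.

Our proof makes cost a matching problem too. Suppose that $w$ takes values in $[0,1]$ and $\gamma(0)=0$. Then

$$
w(y)=\int_0^1\mathbf 1\{t<w(y)\}\,dt,\qquad 
\gamma(w(y))=\int_0^1\mathbf 1\{t<w(y)\}\,\gamma'(t)\,dt.
$$

Both quantities are linear in the same $[0,1]$-valued function of the pair $(y,t)$. LB dominance supplies a $[0,1]$-valued function of $(x,t)$ that matches the expectations of both integrals. For each $x$, we push its mass down to the lowest thresholds, which turns it into the subgraph of a scheme. This preserves the first integral. Since $\gamma'$ is nondecreasing, it can only lower the second.

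### Economic Applications

Chen proves three comparison theorems, and we keep their numbering. Our main subject is Theorem 2, on moral hazard, which has the longest proof. We prove it from the definition of the LB order, for every target action and every convex action cost, and allow densities to vanish. The complete argument is in Sections 1, 2, and 4.

Theorem 3, on screening with ex post signals, follows from the same replacement of schemes. Theorem 1, on quasi-concave decision problems, already has a short proof. We include it to show that one lemma covers all three applications, and we claim no saving there.

### Related Literature

The comparison of experiments through two-action problems goes back to Blackwell (1953). Its geometric form is developed by Koshevoy and Mosler (1996) and Bertschinger and Rauh (2014). Lemmas 1 and 2 below are known, and correspond to Chen's Lemma 1 and Proposition 3. We reprove them.

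The only earlier proof of the full Theorem 2 that we know is Chen's, which builds on Kim (1995) and Jewitt (2007). After establishing the zonoid characterization, it rewrites incentive compatibility as first-order conditions, proves strong duality, and compares dual values through a convex conjugate. It then treats separately the failure of strict feasibility (Appendix C), nondifferentiable costs (Appendix H), and vanishing densities (Appendix I). A second dual computation handles screening (Appendix J). We retain the compactness and separation behind the zonoid characterization, and replace the remaining steps with Fubini's theorem and one pointwise inequality. Xia (2025) gives a geometric treatment for finite signal spaces, based on the set of statewise utilities that the principal can deliver.

The closest argument is that of Whitmeyer and Zhao (2026, Section 4.1), who study a different, one-sided order for agents sharing a pool of rewards. They cut a contract into finitely many layers, replace each layer separately, and compare stop-loss expectations to show that the sum is less risky at the target action. They work with finite signal spaces and remark that the result extends to general ones. The use of layers to compare agency costs is thus already in their paper. What we add is to treat the threshold as part of the signal and the marginal cost as part of the density. A single matching then suffices on any signal space, without a partition, a convex-order comparison of contracts, or a limit.

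Three smaller ingredients are also borrowed. The integration in Lemma 3 is the step Chen uses to show that the LB order survives products of experiments (Appendix F). The inequality that pushes mass downward is due to Steffensen (1918). In the converses, we follow Chen in choosing payoffs that make the agent indifferent.

## 1. Preliminaries

### 1.1. Experiments and Tests

Let $\Delta\subset\mathbb R^{n+1}$ be the set of probability vectors on $\Theta$, and write $\mathbb E_i$ for expectation in state $\theta_i$. All functions are taken to be measurable. A *test* is a function with values in $[0,1]$.

The signal $X$ of $F$ lies in a measurable space $\mathcal X$. In state $\theta_i$ it has density $f_i$ with respect to a $\sigma$-finite measure $dx$, and we put $f=(f_0,\ldots,f_n)$. The *profile* of a bounded function $w$ on $\mathcal X$ is

$$
z_F(w):=\int w(x)f(x)\,dx=\big(\mathbb E_0w(X),\ldots,\mathbb E_nw(X)\big).
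$$

The corresponding objects for $G$ are $Y$, $\mathcal Y$, $g$, and $z_G$.

### 1.2. Zonoids

For an integrable $\mathbb R^m$-valued function $\varphi$ on a $\sigma$-finite measure space, define

$$
\mathcal Z(\varphi):=\Big\{\int h\varphi \;:\; h\text{ is a test}\Big\}.
$$

In particular, $\mathcal Z(f)$ is the set of profiles of tests, called the *Lorenz zonoid* of $F$. Write $s_+=\max(s,0)$.

**Lemma 1.** *The set $\mathcal Z(\varphi)$ is compact and convex, and $\max_{z\in\mathcal Z(\varphi)}b\cdot z=\int(b\cdot\varphi)_+$. Hence, for another such function $\chi$, possibly on a different space,*

$$
\mathcal Z(\varphi)\supseteq\mathcal Z(\chi)
\iff
\int(b\cdot\varphi)_+\ge\int(b\cdot\chi)_+\quad\forall\,b\in\mathbb R^m.
$$

*Proof.* The tests form a convex subset of $L^\infty$ that is weak-$*$ compact by the Banach–Alaoglu theorem. The map $h\mapsto\int h\varphi$ is linear and weak-$*$ continuous, so its image is compact and convex. The maximum is attained at $h=\mathbf 1\{b\cdot\varphi>0\}$. The equivalence follows from the separating hyperplane theorem. ∎

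## 2. Linear-Blackwell Order

### 2.1. Definition

Given a prior $q\in\Delta$, let $p_F(q)$ be the random posterior induced by $F$.

**Definition 1** (Chen). We write $F\succeq_{\rm LB}G$ if

$$
\mathbb E\,C\big(b\cdot p_F(q)\big)\ge\mathbb E\,C\big(b\cdot p_G(q)\big)
$$

for all $q\in\Delta$, all $b\in\mathbb R^{n+1}$, and all convex $C:\mathbb R\to\mathbb R$.

Chen omits the zeroth coordinate of the posterior. This gives the same order, because that coordinate is an affine function of the others.

**Lemma 2.** *Each of the relations $F\succeq_{\rm LB}G$ and $\mathcal Z(f)\supseteq\mathcal Z(g)$ is equivalent to*

$$
\int\big(b\cdot f(x)\big)_+\,dx\ \ge\ \int\big(b\cdot g(y)\big)_+\,dy\qquad\forall\,b\in\mathbb R^{n+1}.\tag{1}
$$

*Proof.* For the inclusion, apply Lemma 1. In Definition 1, both random variables are bounded and have mean $b\cdot q$. For such variables, the inequality holds for all convex $C$ exactly when it holds for all $C(s)=(s-t)_+$, $t\in\mathbb R$ (Shaked and Shanthikumar, 2007, Theorem 3.A.1). Posteriors sum to one, so $t$ can be absorbed into $b$. By Bayes' rule,

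$$
\mathbb E\big(b\cdot p_F(q)\big)_+=\int\Big(\sum_i b_iq_if_i(x)\Big)_+dx,
$$

and likewise for $G$. As $b$ and $q$ vary, $(b_iq_i)_i$ ranges over $\mathbb R^{n+1}$. ∎

### 2.2. Appending a Threshold

Since (1) holds for every $b$, we may let $b$ depend on a threshold and integrate.

**Lemma 3.** *Suppose $F\succeq_{\rm LB}G$. Let $J$ be a compact interval and let $k:J\to\mathbb R^m$ be integrable. For every test $h$ on $\mathcal Y\times J$, there is a test $\tilde h$ on $\mathcal X\times J$ such that*

$$
\mathbb E_i\int_J\tilde h(X,t)\,k(t)\,dt=\mathbb E_i\int_J h(Y,t)\,k(t)\,dt\qquad\forall\,i.\tag{2}
$$

*Proof.* The claim is that $\mathcal Z(\varphi)\supseteq\mathcal Z(\chi)$ for the matrix-valued functions $\varphi(x,t)=f(x)k(t)^{\top}$ and $\chi(y,t)=g(y)k(t)^{\top}$. For any $(n+1)\times m$ matrix $B$, the entrywise inner products are

$$
B\cdot\varphi(x,t)=\big(Bk(t)\big)\cdot f(x),\qquad B\cdot\chi(y,t)=\big(Bk(t)\big)\cdot g(y).
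$$

Take $b=Bk(t)$ in (1), integrate over $t$, and apply Lemma 1. ∎

### 2.3. Replacing a Scheme

**Proposition 1.** *Suppose $F\succeq_{\rm LB}G$, and let $\gamma$ be continuous and convex on $J=[\underline u,\overline u]$. For every $w:\mathcal Y\to J$, there is $\tilde w:\mathcal X\to J$ such that*

$$
\mathbb E_i\,\tilde w(X)=\mathbb E_i\,w(Y)
\quad\text{and}\quad
\mathbb E_i\,\gamma(\tilde w(X))\le\mathbb E_i\,\gamma(w(Y))\qquad\forall\,i.
$$

*Proof.* The claim is trivial if $J$ is a point. Otherwise, normalize so that $J=[0,1]$ and $\gamma(0)=0$. Since $\gamma$ is continuous and convex, its right derivative $\gamma'$ is nondecreasing and integrable on $(0,1)$, and $\gamma(s)=\int_0^s\gamma'(t)\,dt$.

Apply Lemma 3 with $k=(1,\gamma')$ and $h(y,t)=\mathbf 1\{t<w(y)\}$, and set

$$
\tilde w(x):=\int_0^1\tilde h(x,t)\,dt\in[0,1].
$$

The two coordinates of (2) read

$$
\mathbb E_i\,\tilde w(X)=\mathbb E_i\,w(Y),\qquad
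\mathbb E_i\int_0^1\tilde h(X,t)\gamma'(t)\,dt=\mathbb E_i\,\gamma(w(Y)).
$$

It therefore suffices to show that, for each $x$,

$$
\gamma(\tilde w(x))\le\int_0^1\tilde h(x,t)\gamma'(t)\,dt.\tag{3}
$$

Put $s=\tilde w(x)$. If $s\in\{0,1\}$, then $\tilde h(x,\cdot)=s$ almost everywhere and (3) is an equality. Otherwise,

$$
\int_0^1\big[\tilde h(x,t)-\mathbf 1\{t<s\}\big]\,\big[\gamma'(t)-\gamma'(s)\big]\,dt\ge0,
$$

because both brackets are nonpositive for $t<s$ and nonnegative for $t>s$. The first bracket integrates to zero, so the term $\gamma'(s)$ drops out. What remains is (3). ∎

## 3. Decisions Under Uncertainty

A decision problem has an action set $\mathcal A\subset\mathbb R$ and payoff vectors $u(a)=(u(a,\theta_0),\ldots,u(a,\theta_n))$. As in Chen, either $\mathcal A$ is finite, or it is a compact interval and $u$ is differentiable. The problem is *quasi-concave (QCC)* if $a\mapsto p\cdot u(a)$ is quasi-concave for every $p\in\Delta$.

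A strategy $\sigma$ maps signals to lotteries over $\mathcal A$, and $u(\sigma,\theta_i)$ is its expected payoff in state $\theta_i$. The value $\overline V_F(q)$ is the supremum of $\sum_iq_iu(\sigma,\theta_i)$ over strategies under $F$.

**Theorem 1** (Chen). *These conditions are equivalent:*

*(i) $F\succeq_{\rm LB}G$;*

*(ii) in all QCC problems, $\overline V_F(q)\ge\overline V_G(q)$ at every prior $q$;*

*(iii) in all QCC problems, each strategy under $G$ is weakly dominated, state by state, by some strategy under $F$.*

A strategy is described by the probability that its action exceeds each threshold, and Lemma 3 applies with $k$ equal to the marginal payoff. Appendix A gives the details.

## 4. Moral Hazard

### 4.1. Model Setting

We use Chen's formulation of the model of Grossman and Hart (1983). The states are the agent's pure actions, and he chooses a mixed action $\delta\in\Delta$. An *environment* $\mathcal M=(J,c,\gamma)$ has three parts:

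- a compact interval $J$ of utilities that payments can deliver;
- a convex action cost $c:\Delta\to\mathbb R$;
- a continuous convex function $\gamma:J\to\mathbb R$, the principal's cost of delivering utility.

A scheme $w:\mathcal X\to J$ *implements* the target $\delta^*\in\Delta$ under $F$ if

$$
\delta^*\cdot z_F(w)-c(\delta^*)\ge0,\tag{IR}
$$

$$
\delta^*\in\operatorname*{arg\,max}_{\delta\in\Delta}\big[\delta\cdot z_F(w)-c(\delta)\big].\tag{IC}
$$

Let $I_F(\delta^*,\mathcal M)$ be the infimum of the expected cost $\delta^*\cdot z_F(\gamma\circ w)$ over these schemes, with $\inf\emptyset=+\infty$.

### 4.2. Comparison of Experiments

Chen calls $F$ *more flexible* than $G$ if, in every environment, each target that can be implemented under $G$ can be implemented under $F$. It is *more effective* if $I_F(\delta^*,\mathcal M)\le I_G(\delta^*,\mathcal M)$ for all targets and environments.

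**Theorem 2** (Chen). *These conditions are equivalent:*

*(i) $F\succeq_{\rm LB}G$;*

*(ii) $F$ is more flexible than $G$;*

*(iii) $F$ is more effective than $G$.*

*Proof.* **Step 1: (i) ⇒ (iii).** Let $w$ implement $\delta^*$ under $G$, and take $\tilde w$ from Proposition 1. It has the same profile as $w$, so it satisfies (IR) and (IC). Its expected cost is weakly lower in every state, and hence under $\delta^*$.

**Step 2: (iii) ⇒ (ii).** Since $\gamma$ is bounded, a target can be implemented exactly when the infimum defining its cost is finite.

**Step 3: (ii) ⇒ (i).** Fix $z\in\mathcal Z(g)$. Take $J=[0,1]$, $c(\delta)=\delta\cdot z$, and $\gamma=0$, and let $\delta^*$ be uniform. A test with profile $z$ gives the agent zero from every action, so it implements $\delta^*$ under $G$.

By (ii), some test implements $\delta^*$ under $F$. Call its profile $\tilde z$. By (IC), the linear function $\delta\mapsto\delta\cdot(\tilde z-z)$ is maximized on $\Delta$ at the uniform vector, so all coordinates of $\tilde z-z$ have a common value $\kappa$. By (IR), $\kappa\ge0$. Thus, with $e=(1,\ldots,1)$,

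$$
z+\kappa e\in\mathcal Z(f)\quad\text{for some }\kappa\ge0.
$$

Replacing a test $h$ by $1-h$ shows that both zonoids are invariant under $z\mapsto e-z$. Applying the last display to $e-z$ and reflecting back gives $z-\kappa'e\in\mathcal Z(f)$ for some $\kappa'\ge0$. By convexity, $z\in\mathcal Z(f)$. Lemma 2 now yields (i). ∎

**Remark 1.** The replacement $\tilde w$ depends on neither $c$ nor $\delta^*$, and it is weakly cheaper whichever action the agent takes. This is why boundary targets, kinks in $c$, and binding constraints need no separate treatment.

## 5. Screening with Ex Post Signals

### 5.1. Model Setting

The agent's type is a belief $p$ about the state. It is drawn from a finite set $\mathcal P\subset\Delta$ according to a distribution $\pi$, whose mean is the common prior. After he reports a type, the principal picks an alternative $a$ from a finite set $\mathcal A$. She then sees $X$ with probability $\psi(a)$ and a null signal $\perp$ otherwise. Finally, she pays a transfer $s$ in a nondegenerate compact interval $J$.

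The agent receives $u_1(a,\theta)+s$ and the principal receives $v_1(a,\theta)-v_2(s)$, where $v_2$ is continuous and convex. These data, apart from the experiment, form an *environment* $\mathcal E$.

A mechanism specifies allocation probabilities $\alpha(a\mid r)$ and transfers $\tau(r,a,\cdot):\mathcal X\cup\{\perp\}\to J$ for each report $r$. Given $r$ and $\theta_i$, the two parties expect

$$
\begin{aligned}
U_i(r)&=\sum_a\alpha(a\mid r)\Big[u_1(a,\theta_i)+\psi(a)\,\mathbb E_i\,\tau(r,a,X)+(1-\psi(a))\,\tau(r,a,\perp)\Big],\\
\Pi_i(r)&=\sum_a\alpha(a\mid r)\Big[v_1(a,\theta_i)-\psi(a)\,\mathbb E_i\,v_2(\tau(r,a,X))-(1-\psi(a))\,v_2(\tau(r,a,\perp))\Big].
\end{aligned}
$$

The mechanism is *feasible* if $p\cdot U(p)\ge0$ and $p\cdot U(p)\ge p\cdot U(r)$ for all $p,r\in\mathcal P$. Let $W_F(\mathcal E)$ be the supremum of $\sum_p\pi(p)\,p\cdot\Pi(p)$ over feasible mechanisms, with $\sup\emptyset=-\infty$.

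### 5.2. Comparison of Experiments

**Theorem 3** (Chen). *The inequality $W_F(\mathcal E)\ge W_G(\mathcal E)$ holds in all environments $\mathcal E$ exactly when $F\succeq_{\rm LB}G$.*

For sufficiency, we apply Proposition 1 to each report and alternative. For necessity, a violation of (1) yields two types whose rents can be fully extracted under $G$ but not under $F$. Appendix B gives the details.

## 6. Concluding Remarks

The argument never solves the principal's problem. It uses only that payments are bounded scalars, that the constraints depend on them through statewise expectations, and that their cost is convex. Proposition 1 therefore ranks experiments in any contracting problem with these three features, whatever the number or form of its constraints.

## Appendix A: Proof of Theorem 1

**Step 1: (i) ⇒ (iii).** Let $J=[\underline a,\overline a]$ be the convex hull of $\mathcal A$. Let $k$ be the derivative of $u$, or of its piecewise linear interpolation if $\mathcal A$ is finite. Each coordinate of $u$ is unimodal, so $k$ is integrable and

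$$
u(a)=u(\underline a)+\int_{\underline a}^ak(t)\,dt\qquad\forall\,a\in\mathcal A.
$$

In the interval case, this uses the fact that an everywhere differentiable function with integrable derivative is the integral of that derivative (Rudin, 1987, Theorem 7.21). For $p\in\Delta$, the function $p\cdot u$ is nondecreasing up to a maximizer and nonincreasing afterward. This gives the identity on which Chen's proof also rests:

$$
\max_{a\in\mathcal A}p\cdot u(a)=p\cdot u(\underline a)+\int_J\big(p\cdot k(t)\big)_+\,dt.\tag{4}
$$

Given a strategy $\sigma_G$, let $h(y,t)$ be the probability that it picks an action above $t$ after signal $y$. Take $\tilde h$ from Lemma 3 and define

$$
\xi(x):=u(\underline a)+\int_J\tilde h(x,t)k(t)\,dt.
$$

By (2) and Fubini's theorem, $\mathbb E_i\,\xi_i(X)=u(\sigma_G,\theta_i)$ for each $i$. By (4), $p\cdot\xi(x)\le\max_ap\cdot u(a)$ for every $p\in\Delta$. Hence no hyperplane strictly separates $\xi(x)$ from the closed convex set $D:=\operatorname{co}u(\mathcal A)-\mathbb R^{n+1}_+$, so $\xi(x)\in D$.

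Assign to each $d\in D$ the set of lotteries over $\mathcal A$ whose payoff vector is at least $d$. This correspondence has nonempty values and a closed graph, and the space of lotteries is compact and metrizable. Any such correspondence has a Borel selection $\lambda$ (Kuratowski and Ryll-Nardzewski, 1965). The strategy $\sigma_F=\lambda\circ\xi$ satisfies

$$
u(\sigma_F,\theta_i)\ge\mathbb E_i\,\xi_i(X)=u(\sigma_G,\theta_i)\qquad\forall\,i.
$$

**Step 2: (iii) ⇒ (ii).** Average over states and take the supremum over $\sigma_G$.

**Step 3: (ii) ⇒ (i).** The problem with two actions and payoff vectors $0$ and $b$ is QCC. At the uniform prior, its values under $F$ and $G$ are the two sides of (1) divided by $n+1$. Apply Lemma 2. ∎

## Appendix B: Proof of Theorem 3

**Step 1: Sufficiency.** Suppose $F\succeq_{\rm LB}G$, and take a feasible mechanism under $G$. Keep its allocation rule and its transfers after $\perp$. For each $(r,a)$, replace the function $\tau(r,a,\cdot)$ on $\mathcal Y$ using Proposition 1 with $\gamma=v_2$. Every $U_i(r)$ is unchanged and every $\Pi_i(r)$ weakly rises. The new mechanism is thus feasible under $F$ and weakly better for the principal.

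**Step 2: Necessity.** Suppose (1) fails at $b$. By Lemma 1, there is a test $h$ on $\mathcal Y$ whose profile $z$ satisfies

$$
\eta:=b\cdot z-\max_{\tilde z\in\mathcal Z(f)}b\cdot\tilde z>0.
$$

The vector $b$ has both a positive and a negative entry, since otherwise both sides of (1) equal $(\sum_ib_i)_+$. Its positive and negative parts give $b=\beta_1p^1-\beta_0p^0$, with $\beta_0,\beta_1>0$ and distinct $p^0,p^1\in\Delta$.

Let $p^0$ and $p^1$ be equally likely types. Take one alternative $a$, and set

$$
\psi(a)=1,\qquad J=[0,1],\qquad v_2(s)=s,\qquad v_1(a,\theta_i)=z_i=-u_1(a,\theta_i).
$$

Then $\Pi=-U$. A feasible mechanism gives the principal $-(R_0+R_1)/2$, where $R_j=p^j\cdot U(p^j)\ge0$ is the rent of type $p^j$. Under $G$, paying $h$ after either report is feasible and leaves no rent, so $W_G(\mathcal E)=0$.

Consider any feasible mechanism under $F$, and let $\tilde z\in\mathcal Z(f)$ be the profile of its transfer after report $p^1$. Participation of type $p^1$ gives $p^1\cdot(\tilde z-z)\ge0$. Truthful reporting by type $p^0$ gives $p^0\cdot(\tilde z-z)\le R_0$. Therefore,

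$$
\eta\le b\cdot(z-\tilde z)\le\beta_0R_0,
$$

and $W_F(\mathcal E)\le-\eta/(2\beta_0)<0=W_G(\mathcal E)$. ∎
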